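\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\pd}{\partial}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Determining the conductivity and the shape of a waveguide from a single pulse recorded at a few points of the lateral boundary}
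\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equation $\pd_t^2u-\nabla\cdot c\nabla u=0$ in a waveguide of $\R^n$, $n\ge2$, which is initially at rest and is straight and homogeneous outside a bounded region. Assume that the Dirichlet eigenvalues of the cross section are simple, as is always the case for $n=2$ and generically the case for $n\geq3$. We prove that one boundary pulse, recorded at four points of the lateral boundary, determines both the conductivity and the domain. If the guide is closed at one end, or if its two ends have no common cut-off frequency, then one point source and two point receivers suffice, and so does a single scalar time trace. The unknown medium is subject to no monotonicity, convexity, non-trapping, smallness or genericity condition. The proof is by analytic continuation of the data around the cut-off frequencies.
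\end{abstract}

\section{Statement of the problem and results}

\subsection{Introduction}

This article is concerned with the recovery of the conductivity $c$ in the hyperbolic equation $\pd_t^2u-\nabla\cdot c\nabla u=0$, posed in an infinite waveguide, from a single measurement. Cristofol, Li and Soccorsi \cite{CLS} proved H\"older stability for this problem in a cylinder. They assume that $c$ is strictly increasing in a transverse direction, and that the initial state is strictly decreasing in that direction throughout the region where $c$ is unknown. Hypotheses of these two kinds, pseudoconvexity and non-degeneracy of the initial state, are inherent in the Bukhgeim--Klibanov method \cite{BK}; see \cite{BY,IY,SU}. The first one excludes most media. The second one requires the observer to act inside the very region to be imaged. One would like to know whether an arbitrary medium, initially at rest, is determined by its response to one pulse emitted from outside. We show that in a waveguide the answer is positive, and that it is even enough to record the response at a few points.

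For media at rest, uniqueness from finitely many experiments is known in special situations. Rakesh and Salo \cite{RS} determined a potential from two opposite plane waves, and from one plane wave under a symmetry assumption. One source built from infinitely many components, or a white noise, together with observations on an open set, is used by Helin, Lassas and Oksanen \cite{HLO1,HLO2} and by Feizmohammadi and Kian \cite{FK}. Alberti, Sanna and Santacesaria \cite{ASS} show that one random experiment identifies unknowns in a finite dimensional class, for several elliptic and parabolic problems. With one point source and one point receiver the problem is regarded as underdetermined, since the data depend on one variable and the unknown on $n$ variables. The results of Rakesh \cite{R} and Vashisth \cite{V} for such data concern coefficients which are comparable or have a one-dimensional structure.

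In waveguides, uniqueness for general media was obtained by Eskin, Ralston and Yamamoto \cite{ERY} for a strip, and by Isozaki, Kurylev and Lassas \cite{IKL} for manifolds with cylindrical ends. These authors use the scattering data of all the propagating modes at all frequencies, that is, infinitely many experiments. Small defects are reconstructed from one-sided multifrequency data in \cite{BNSV}. To our knowledge, the theorems below are the first in which every smooth multidimensional conductivity is determined by finitely many point measurements of a single wave.

The count of variables is misleading for the following reason. The Laplace transform of a time trace has a branch point at each cut-off frequency, or threshold, of the guide \cite{G}; these points govern the large time behavior of waves \cite{CD}. A turn around the $j$-th threshold exchanges the outgoing and incoming waves in the $j$-th mode, and in no other. Thus one trace contains the outcome of infinitely many virtual experiments. The existence of algebraic relations between the sheets of a multichannel scattering matrix goes back to Le Couteur \cite{LC} and Newton \cite{N}, and Lemma \ref{lm-flip} below is a version of their relations for point sensors. Our contribution is to invert these relations. The data determine the reflection matrix up to an infinite family of frequency dependent gauge factors, and a causality argument shows that these factors are trivial for every medium. The final passage from the reflection matrix to the medium is, as in \cite{ERY,IKL}, by Belishev's boundary control method \cite{B,KKL} and Tataru's theorem \cite{T}.

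In Section \ref{sec-direct} we express the data in terms of the reflection matrix. Section \ref{sec-cont} deals with their analytic continuation. The inverse problem is solved in Section \ref{sec-inverse}.

\subsection{Settings}

\subsubsection{Notations}

We write $x=(x',x_n)\in\R^{n-1}\times\R$, with $n\ge2$. We fix $\ell>0$ and a bounded connected open set $\omega\subset\R^{n-1}$ with smooth boundary. The distinct eigenvalues of the Dirichlet Laplacian in $\omega$ are $0<\mu_1<\mu_2<\dots$. The outward normal derivative is $\pd_\nu$, the transpose of a matrix $M$ is $M^T$, and $\hat w(s):=\int_0^\infty e^{-st}w(t)\,dt$. When two waveguides are compared, the objects attached to the second one carry a tilde.

\subsubsection{Admissible waveguides and sensors}

A \emph{waveguide} is a pair $(\Omega,c)$, where $\Omega\subset\R^n$ is a connected open set with Lipschitz boundary and $c\in C^\infty(\Omega)$ satisfies $0<\inf c\le\sup c<\infty$, with the following properties. The set $\Omega_\ell:=\Omega\cap\{|x_n|<\ell\}$ is bounded and, for some $\ell'\in(0,\ell)$,
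\begin{align*}
\Omega\cap\{x_n>\ell'\}&=\omega\times(\ell',\infty),&& c=1\ \text{on this set},\\
\Omega\cap\{x_n<-\ell'\}&=\omega_-\times(-\infty,-\ell'),&& c=c_-\ \text{on this set}.
\end{align*}
Here $c_->0$ is a constant and $\omega_-$ is a smooth bounded domain or is empty. We consider the following classes.
\begin{itemize}
\item $\cW_2$ consists of the waveguides with $\omega_-=\omega$ and $c_-=1$. Both ends $\Omega\cap\{\pm x_n>\ell\}$ are called \emph{accessible}. The model case is the cylinder $\Omega=\omega\times\R$.
\item $\cW_1$ consists of the waveguides such that no $\mu_j$ is a Dirichlet eigenvalue of $-c_-\Delta$ in $\omega_-$. Only the end $\Omega\cap\{x_n>\ell\}$ is called accessible, and $(\omega_-,c_-)$ is part of the unknown. This class contains the \emph{closed} waveguides, for which $\omega_-=\emptyset$.
\end{itemize}

A finite set $Z\subset\pd\omega$ is \emph{strategic} if there is no nonzero Dirichlet eigenfunction $\phi$ of $\omega$ with $\pd_\nu\phi=0$ on $Z$. This condition involves only the known cross section. For $n=2$, either endpoint of the interval $\omega$ is strategic. In general, if the multiplicities of the $\mu_j$ are at most $m$, then the strategic $m$-tuples form a residual subset of $(\pd\omega)^m$. Indeed, the normal derivative of a nonzero eigenfunction cannot vanish on a nonempty open part of $\pd\omega$. Choosing the points one after the other, we see that the condition attached to each eigenspace is open and dense, and Baire's theorem applies.

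The spectrum of a generic smooth $\omega$ is simple \cite{U}, and then a generic point of $\pd\omega$ is strategic by itself. For a disc the multiplicities are at most two \cite[\S15.28]{W}, and two points whose polar angles differ by an irrational multiple of $\pi$ form a strategic set.

For $d>0$ we put $Z_d:=Z\times\{\ell+d,-\ell-d\}$ in the class $\cW_2$, and $Z_d:=Z\times\{\ell+d\}$ in the class $\cW_1$. If $Z=\{y'\}$ we write $y_d^\pm:=(y',\pm(\ell+d))$. Throughout the article we fix arbitrary distances
$$d_0>0,\qquad 0<d_1<d_2.$$

\subsubsection{Statement of the problem}

Let $\lambda\in C_0^\infty((0,\infty);\R)$ be any nonzero function and let $t_0>0$. We consider the system
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\pd_t^2u-\nabla\cdot c\nabla u=0&\text{in }\Omega\times(0,\infty),\\
u(\cdot,0)=\pd_tu(\cdot,0)=0&\text{in }\Omega,\\
u=f&\text{on }\pd\Omega\times(0,\infty),
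\end{array}\right.
\end{equation}
where $f$ is a \emph{pulse} emitted from one or two points of the lateral boundary of the accessible ends:
\begin{equation}\label{pulse}
f=\lambda(t)\delta_y\qquad\text{or}\qquad f=\lambda(t)\delta_y+\lambda(t-t_0)\delta_{y_*}.
\end{equation}
The solution is defined by transposition in Subsection \ref{ss-data}. Let $u$ and $\tilde u$ be generated by the same pulse in two waveguides of the same class. We shall see that $u-\tilde u$ is smooth up to the lateral boundary of the accessible ends, source points included. For a point $x$ of this boundary we write
$$u\sim\tilde u\ \text{at }x\qquad\text{if}\qquad\pd_\nu(u-\tilde u)(x,t)=O(t^{-N})\ \text{as }t\to\infty,\ \text{for every }N\in\N.$$
This holds in particular when the two signals recorded at $x$ coincide for all large $t$.

\subsubsection{Main results}

Our first result concerns a guide with two identical ends.

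\begin{theorem}\label{T1}
Let $\{y'\}$ be strategic, let $(\Omega,c),(\tilde\Omega,\tilde c)\in\cW_2$, and let
$$f=\lambda(t)\delta_{y^+_{d_0}}+\lambda(t-t_0)\delta_{y^-_{d_0}}.$$
If $u\sim\tilde u$ at the four points $y^\pm_{d_1}$, $y^\pm_{d_2}$, then $\Omega=\tilde\Omega$ and $c=\tilde c$.
\end{theorem}

In the class $\cW_1$, one point source is enough, and so is one point receiver.

\begin{theorem}\label{T2}
Let $\{y'\}$ be strategic and let $(\Omega,c),(\tilde\Omega,\tilde c)\in\cW_1$. Each of the following conditions implies that $\Omega=\tilde\Omega$ and $c=\tilde c$:
\begin{itemize}
\item[(a)] $f=\lambda(t)\delta_{y^+_{d_0}}$, and $u\sim\tilde u$ at the two points $y^+_{d_1}$, $y^+_{d_2}$;
\item[(b)] $f=\lambda(t)\delta_{y^+_{d_1}}+\lambda(t-t_0)\delta_{y^+_{d_2}}$, and $u\sim\tilde u$ at the single point $y^+_{d_0}$.
\end{itemize}
\end{theorem}

A closed guide is even determined by the echo heard by one sensor, which acts as both source and receiver.

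\begin{theorem}\label{T3}
Let $\{y'\}$ be strategic. For every closed waveguide $(\Omega,c)$ there is an at most countable set $\mathcal N\subset(0,\infty)$ with the following property. Let $d\in(0,\infty)\setminus\mathcal N$ and $f=\lambda(t)\delta_{y_d^+}$. If $(\tilde\Omega,\tilde c)$ is any closed waveguide such that $u\sim\tilde u$ at $y_d^+$, then $\Omega=\tilde\Omega$ and $c=\tilde c$.
\end{theorem}

Theorems \ref{T1} and \ref{T2}(a) are special cases of the next statement, which allows for multiple eigenvalues. It shows for instance that a closed circular pipe is determined by one pulse and four receivers.

\begin{theorem}\label{T4}
Let $Z$ be strategic, and let $(\Omega,c)$ and $(\tilde\Omega,\tilde c)$ both belong to $\cW_1$ or both belong to $\cW_2$. Consider a family of pulses \eqref{pulse} such that each point of $Z_{d_0}$ is a source point of one of them. If $u\sim\tilde u$ at every point of $Z_{d_1}\cup Z_{d_2}$ for each of these pulses, then $\Omega=\tilde\Omega$ and $c=\tilde c$.
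\end{theorem}

By a known analyticity argument (see the discussion in \cite[\S1.3]{ASS}), uniqueness entails H\"older stability in finite dimensional classes.

\begin{corollary}\label{C5}
Let $\Omega=\omega\times\R$ and let $y'$ and $f$ be as in Theorem \ref{T1}. Let $\mathcal V\subset C^\infty(\overline\Omega;\R)$ be a finite dimensional space of functions supported in $\{|x_n|<\ell\}$, and let $\mathcal K\subset1+\mathcal V$ be a compact set of functions which are positive on $\overline\Omega$. Then there are $C,\theta>0$ such that
$$\|c-\tilde c\|_{H^1(\Omega)}\le C\Big(\sum_{x\in\{y^\pm_{d_1},y^\pm_{d_2}\}}\|e^{-t}\pd_\nu(u-\tilde u)(x,\cdot)\|_{L^2(0,\infty)}\Big)^{\theta},\qquad c,\tilde c\in\mathcal K.$$
\end{corollary}

\begin{remark}
Some condition on $Z$ is necessary: if a nontrivial isometry of $\omega$ fixes each point of $Z$, then a waveguide and its image under this isometry produce the same data. Also, no bounded observation interval can serve for the whole class, since a shell where $c$ is very small hides its interior for an arbitrarily long time. Our results do not contain the estimate of \cite{CLS}, which holds in finite time, for any cross section, and for conductivities that vary along the whole guide. We claim no stability estimate in infinite dimensional classes, and we do not know whether $\mathcal N$ can always be taken empty in Theorem \ref{T3}.
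\end{remark}

\section{Analysis of the direct problem}\label{sec-direct}

Let $A$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $\int_\Omega c|\nabla v|^2dx$ on $H^1_0(\Omega)$. In this section the spectral parameter is $z=-s^2$, with $\re s>0$.

\subsection{Reduction to a bounded domain}

On each end we use the coordinate $r=r(x):=|x_n|-\ell>0$, and we choose a real orthonormal basis of Dirichlet eigenfunctions of the cross section. We denote the resulting \emph{modes}, for all the ends together, by $\phi_\alpha$. Each $\phi_\alpha$ is regarded as a function of $x$ which is independent of $r$ on its own end and vanishes on the other one. Let $c_\alpha\in\{1,c_-\}$ be the conductivity of this end. We define the \emph{threshold} $\mu(\alpha)$ by $-c_\alpha\Delta\phi_\alpha=\mu(\alpha)\phi_\alpha$, and we put
$$\kappa_\alpha:=(\mu(\alpha)-z)^{1/2},\qquad\re\kappa_\alpha>0.$$
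Let $\cI$ be the set of the modes of the accessible ends, for which $c_\alpha=1$. In both classes $\cW_1$ and $\cW_2$, \emph{every mode with threshold $\mu_j$ is accessible}. Thus $\cI$ is the disjoint union of the finite sets $\cI_j:=\{\alpha;\ \mu(\alpha)=\mu_j\}$. We write $\kappa_j:=(\mu_j-z)^{1/2}$. For a vector or a matrix indexed by $\cI$, Latin indices refer to the blocks $\cI_j$.

Let $V$ be the space of the restrictions to $\Omega_\ell$ of the functions of $H^1_0(\Omega)$, with the norm of $H^1(\Omega_\ell)$. Even reflection across $x_n=\pm\ell$, followed by a cut-off, extends the elements of $V$ boundedly to functions of $H_0^1(\Omega)$ supported in a fixed bounded set. Hence $V$ is a Hilbert space, compactly embedded in $L^2(\Omega_\ell)$. Poincar\'e's inequality in the direction $x_1$ gives $\|v\|_V\le C\|\nabla v\|_{L^2(\Omega_\ell)}$. Let $\gamma_\alpha v$ be the coefficient of $\phi_\alpha$ in the trace of $v$ at $r=0$. From the inequality $a|g(0)|^2\le\int_0^\infty(|g'|^2+a^2|g|^2)dr$, $a>0$, we get
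\begin{equation}\label{trace}
\sum_\alpha\mu(\alpha)^{1/2}|\gamma_\alpha v|^2\le C\|v\|_V^2.
\end{equation}
We may therefore define a bounded symmetric operator $B:V\to V'$ by the bilinear form
\begin{equation}\label{B}
\langle Bv,w\rangle:=\int_{\Omega_\ell}(c\nabla v\cdot\nabla w-zvw)\,dx+\sum_\alpha c_\alpha^{1/2}\kappa_\alpha(\gamma_\alpha v)(\gamma_\alpha w).
\end{equation}
Since $\arg\kappa_\alpha$ lies between $0$ and $\arg s$, we have $\re(\bar s\kappa_\alpha)\ge0$, whence
$\re(\bar s\langle Bv,\bar v\rangle)\ge C^{-1}(\re s)\|v\|_V^2$.
By the Lax--Milgram theorem $B$ is invertible. For $\alpha,\beta\in\cI$ we set
$$G_{\alpha\beta}:=\langle\gamma_\alpha,B^{-1}\gamma_\beta\rangle,\qquad R_{\alpha\beta}:=G_{\alpha\beta}-\frac{\delta_{\alpha\beta}}{2\kappa_\alpha}.$$
These matrices are symmetric and holomorphic in $\re s>0$, and
\begin{equation}\label{Gbound}
|G_{\alpha\beta}|\le C\,\frac{|s|}{\re s},\qquad\text{with $C$ independent of $\alpha$, $\beta$ and $s$.}
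\end{equation}
We call $R$ the \emph{reflection matrix}. In the class $\cW_2$ it includes the transmission coefficients.

\begin{lemma}\label{lm-res}
For two waveguides of the same class, the restriction to the accessible ends of the integral kernel of $(A-z)^{-1}-(\tilde A-z)^{-1}$ is
\begin{equation}\label{kernel}
\sum_{\alpha,\beta\in\cI}(G_{\alpha\beta}-\tilde G_{\alpha\beta})\,\phi_\alpha(x)e^{-\kappa_\alpha r(x)}\,\phi_\beta(y)e^{-\kappa_\beta r(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sum_{\beta\in\cI}g_\beta(r)\phi_\beta$ be square integrable and let $v=(A-z)^{-1}g$. Extend $w\in V$ to the ends by $\sum_\alpha(\gamma_\alpha w)\phi_\alpha\exp(-c_\alpha^{-1/2}\kappa_\alpha r)$. By \eqref{trace} this extension is in $H_0^1(\Omega)$. Using it as a test function and integrating by parts in $r$, we find that
$$B(v|_{\Omega_\ell})=\sum_{\beta\in\cI}\Big(\int_0^\infty g_\beta(r)e^{-\kappa_\beta r}dr\Big)\gamma_\beta.$$
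On the accessible ends, $v$ is the sum of $\sum_{\alpha\in\cI}(\gamma_\alpha v)\phi_\alpha e^{-\kappa_\alpha r}$ and of the solution to the same equation with zero Dirichlet data at $r=0$. The latter does not depend on the waveguide, and \eqref{kernel} follows.
\end{proof}

\subsection{Representation of the data}\label{ss-data}

For $x,y$ on the lateral boundary of the accessible ends and $\alpha\in\cI$, put
\begin{equation}\label{F}
\psi_\alpha(x):=\pd_\nu\phi_\alpha(x),\qquad b_\alpha(x):=\psi_\alpha(x)e^{-\kappa_\alpha r(x)},\qquad F(x,y):=b(x)^TG\,b(y).
\end{equation}
The counting function of the thresholds and the $C^k$ norms of the $\phi_\alpha$ grow polynomially. Moreover $\re\kappa_\alpha\ge\mu(\alpha)^{1/2}/2$ when $\mu(\alpha)\ge2|s|^2$. By \eqref{Gbound}, the series in \eqref{kernel} and \eqref{F} thus converge with all their spatial derivatives, locally uniformly in $r>0$. Their sums are polynomially bounded in $s$ in each half-plane $\re s\ge\varepsilon>0$.

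The solution to \eqref{ibvp} with $f=\lambda(t)\delta_y$ is defined by transposition:
$$\langle u(\cdot,t),g\rangle:=-\int_0^t\lambda(t-\tau)\,\pd_\nu\big[A^{-1/2}\sin(\tau A^{1/2})g\big](y)\,d\tau,\qquad g\in C_0^\infty(\Omega).$$
This makes sense by elliptic regularity near $y$, and it gives $\langle\hat u(\cdot,s),g\rangle=-\hat\lambda(s)\pd_\nu[(A+s^2)^{-1}g](y)$. We now apply Lemma \ref{lm-res} and invert the Laplace transform, using the rapid decay of $\hat\lambda$. We find that $u-\tilde u$ is smooth up to the lateral boundary of the accessible ends, and that $w:=\pd_\nu(u-\tilde u)(x,\cdot)$ is $O(e^{\varepsilon t})$ for all $\varepsilon>0$. With the notation $\Phi:=F-\tilde F$, the two pulses \eqref{pulse} yield respectively
\begin{equation}\label{data}
\hat w(s)=-\hat\lambda(s)\,\Phi(x,y),\qquad\hat w(s)=-\hat\lambda(s)\big(\Phi(x,y)+e^{-st_0}\Phi(x,y_*)\big).
\end{equation}

\subsection{Behavior for large values of the Laplace parameter}

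We introduce the vectors of $\C^{\cI_j}$
\begin{equation}\label{P}
h_j(x):=\frac{\sinh(\kappa_jr(x))}{\kappa_j}\,\psi_j(x),\qquad P_j(x):=h_j(x)+(Gb(x))_j,
\end{equation}
and their normalized version
\begin{equation}\label{Pi}
\Pi_j(x):=2\kappa_je^{-\kappa_jr(x)}P_j(x)=\psi_j(x)+2\kappa_je^{-\kappa_jr(x)}(Rb(x))_j.
\end{equation}
The entries of $P_j(x)$ are the signals received at $x$ when the modes of $\cI_j$ are sent in from infinity. For a finite set $X$, we denote by $P_j(X)$ the matrix with columns $P_j(x)$, $x\in X$, and similarly for $\Pi_j$ and $\psi_j$. From now on $Z$ is strategic. This means that, for each $j$, the matrix $\Psi_j:=\psi_j(Z_d)$, which does not depend on $d$, has linearly independent rows.

For real $s\ge1$ we have $|R_{\alpha\beta}|\le C$ by \eqref{Gbound}. Since $\kappa_\beta\ge(s+\mu(\beta)^{1/2})/2$, we also have
\begin{equation}\label{bsum}
\sum_{\beta\in\cI}|b_\beta(x)|\le C_de^{-sd/2},\qquad x\in Z_d.
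\end{equation}
As $s\le\kappa_j\le s+\mu_j^{1/2}$, it follows from \eqref{Pi} that, for fixed $j$ and $d$,
\begin{equation}\label{Piasy}
\Pi_j(Z_d)=\Psi_j+O(e^{-sd}),\qquad s\to+\infty.
\end{equation}

\begin{lemma}\label{lm-rank}
Let $j\ne k$, $d>0$ and $X:=Z_{d_1}\cup Z_{d_2}$. For all sufficiently large real $s$, each of the matrices $P_j(Z_d)$ and $\begin{pmatrix}P_j(X)\\P_k(X)\end{pmatrix}$ has linearly independent rows.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Piasy}. In the second matrix, multiply the rows of the block $i\in\{j,k\}$ by $2\kappa_ie^{-\kappa_id_1}$, and the columns indexed by $Z_{d_2}$ by $e^{-\kappa_j(d_2-d_1)}$. We obtain
$$\begin{pmatrix}\Psi_j&\Psi_j\\\Psi_k&\vartheta\Psi_k\end{pmatrix}+O(e^{-sd_1}),\qquad\vartheta:=e^{(\kappa_k-\kappa_j)(d_2-d_1)}=1+\frac{(\mu_k-\mu_j)(d_2-d_1)}{2s}+O(s^{-2}).$$
Subtract the first block column from the second one, and divide the result by $\vartheta-1$. The new matrix tends to $\begin{pmatrix}\Psi_j&0\\\Psi_k&\Psi_k\end{pmatrix}$, whose rows are independent.
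\end{proof}

\section{Analytic continuation around the thresholds}\label{sec-cont}

In the rest of the article, two waveguides of the same class are given.

\subsection{The Riemann surface}

Pick $\varepsilon>0$ such that all the thresholds of both guides exceed $2\varepsilon$, and put
$$\cD_0:=\{\im z>0\}\cup\{\re z<\varepsilon\}.$$
The square roots $\kappa_\alpha$ with positive real part are holomorphic in $\cD_0$. Choose open discs $\DD_j\subset\{\re z>2\varepsilon\}$ centered at $\mu_j$, with disjoint closures, such that $\DD_j$ contains no threshold of either guide other than $\mu_j$. For a finite set $J$ of positive integers, the domain $\cD_J:=\cD_0\cup\bigcup_{j\in J}\DD_j$ is simply connected. Hence each $\kappa_\alpha$ with $\alpha\notin\bigcup_{j\in J}\cI_j$ extends holomorphically from $\cD_0$ to $\cD_J$. The remaining square roots are holomorphic on the Riemann surface
$$\cR_J:=\{(z,(\kappa_j)_{j\in J});\ z\in\cD_J,\ \kappa_j^2=\mu_j-z\}.$$
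A loop around $\mu_j$ in $\DD_j$ changes the sign of $\kappa_j$ only, so $\cR_J$ is connected. Its meromorphic functions therefore form a field. For $j\in J$, the substitution $\kappa_j\mapsto-\kappa_j$ defines an automorphism $\sigma_j$ of this field, and the $\sigma_j$ commute. The \emph{physical sheet} is the copy of $\cD_0$ on which $\re\kappa_j>0$ for all $j\in J$.

Formula \eqref{B} defines a holomorphic family of operators on $\cR_J$. We have $\kappa_\alpha-\mu(\alpha)^{1/2}\to0$ as $\mu(\alpha)\to\infty$, locally uniformly. By \eqref{trace}, $B$ thus differs by a compact operator from its value at the point $z=0$ of the physical sheet, which is coercive. By the analytic Fredholm theorem, $B^{-1}$ is meromorphic on $\cR_J$. The series $\sum_\beta b_\beta(x)\gamma_\beta$ defines a holomorphic $V'$-valued function. Consequently $G_{\alpha\beta}$, $R_{\alpha\beta}$, $F(x,y)$ and $P_j(x)$ are meromorphic on $\cR_J$.

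Unless otherwise stated, identities, ranks and inverses are understood over the field of meromorphic functions on $\cR_J$, where $J$ contains all the Latin indices involved. An identity which holds on an open subset of the physical sheet holds on the whole of $\cR_J$, so the choice of $J$ is immaterial. The rank statements of Lemma \ref{lm-rank} hold over this field.

\subsection{Change of sheet}

\begin{lemma}\label{lm-flip}
For every finite set $J$, the matrix $(R_{ij})_{i,j\in J}$ is invertible. Moreover, for $i,j\ne k$ we have
\begin{align}
\sigma_kF(x,y)-F(x,y)&=-P_k(x)^TR_{kk}^{-1}P_k(y)-2\kappa_kh_k(x)^Th_k(y),\label{fF}\\
\sigma_kP_j(x)&=P_j(x)-R_{jk}R_{kk}^{-1}P_k(x),\label{fP}\\
\sigma_kP_k(x)&=-(2\kappa_k)^{-1}R_{kk}^{-1}P_k(x),\label{fPk}\\
\sigma_kR_{ij}&=R_{ij}-R_{ik}R_{kk}^{-1}R_{kj}.\label{fR}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma_j:V\to\C^{\cI_j}$ have components $\gamma_\alpha$, and let $\sigma:=\prod_{j\in J}\sigma_j$. Then
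$$\sigma B=B-\sum_{j\in J}2\kappa_j\gamma_j^T\gamma_j.$$
Outside a discrete subset of $\cR_J$, both $B$ and $\sigma B$ are invertible and no $\kappa_j$ vanishes. At such a point, let $\xi$ be in the kernel of $(R_{ij})_{i,j\in J}$, and put $v:=B^{-1}\sum_{j\in J}\gamma_j^T\xi_j$. Then $2\kappa_j\gamma_jv=\xi_j$ for $j\in J$, so $(\sigma B)v=0$. Hence $v=0$ and $\xi=0$. This proves the first claim.

Write $q:=2\kappa_k$ and $S:=R_{kk}^{-1}$, so that $G_{kk}S=I+q^{-1}S$. Multiplying by $\sigma_kB=B-q\gamma_k^T\gamma_k$, one checks that
$$(\sigma_kB)^{-1}=B^{-1}-B^{-1}\gamma_k^TS\gamma_kB^{-1}.$$
Thus $G':=\sigma_kG$ satisfies $G'_{ij}=G_{ij}-G_{ik}SG_{kj}$ for all $i,j$. This gives \eqref{fR} and, for every $j$,
$$G'_{kj}=-q^{-1}SG_{kj},\qquad G'_{jk}=-q^{-1}G_{jk}S,\qquad G'_{kk}=-q^{-1}I-q^{-2}S.$$
Next, $\sigma_k$ fixes every $h_j$, it fixes $b_j$ for $j\ne k$, and $\sigma_kb_k=b_k+qh_k$. Put $g:=(Gb)_k$, so that $P_k=g+h_k$. For $j\ne k$ we obtain
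\begin{align*}
\sigma_kP_j&=h_j+(Gb)_j-G_{jk}Sg-G_{jk}Sh_k=P_j-R_{jk}SP_k,\\
\sigma_kP_k&=h_k-q^{-1}Sg-h_k-q^{-1}Sh_k=-q^{-1}SP_k.
\end{align*}
Finally,
$$\sigma_kF(x,y)-F(x,y)=-g(x)^TSg(y)-h_k(x)^TSg(y)-g(x)^TSh_k(y)-h_k(x)^T(qI+S)h_k(y),$$
which is \eqref{fF}.
\end{proof}

\subsection{Large time behavior of the data}

\begin{lemma}\label{lm-late}
Let $f$ be a pulse \eqref{pulse}, and assume that $u\sim\tilde u$ at $x$. Then, for each source point $y$ of $f$ and every $j\ge1$, we have
\begin{equation}\label{jump}
P_j(x)^TR_{jj}^{-1}P_j(y)=\tilde P_j(x)^T\tilde R_{jj}^{-1}\tilde P_j(y).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi_j:=\sigma_j\Phi-\Phi$. As $h_j$ does not depend on the waveguide, it suffices by \eqref{fF} to show that $\Phi_j(x,y)=0$ for each source point $y$.

By assumption, $\hat w$ extends to a $C^\infty$ function in $\re s\ge0$. For $\im z>0$ we have $s=-i\sqrt z$, and this function of $z$ is holomorphic near $\mu_j$. Therefore, as $z\to\mu_j$ in the physical sheet, $\hat w$ has an asymptotic expansion in nonnegative integer powers of $\mu_j-z=\kappa_j^2$. On the other hand, the right hand sides in \eqref{data} are meromorphic functions of the local coordinate $\kappa_j$ near $0$. By uniqueness of asymptotic expansions, the relevant one is even in $\kappa_j$. Since $\hat\lambda$ is a nonzero entire function, we get $\Phi_j(x,y)=0$ for a one-point pulse. For a two-point pulse we get
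\begin{equation}\label{two}
\Phi_j(x,y)+e^{-st_0}\Phi_j(x,y_*)=0
\end{equation}
near $\mu_j$, and hence in the whole half-plane $\im z>0$ of the physical sheet.

The physical sheet contains a neighborhood of $z=0$, where $\Phi_j(x,y)$ and $\Phi_j(x,y_*)$ are meromorphic functions of $z=-s^2$. Thus \eqref{two} holds for all small complex $s\ne0$. Changing $s$ into $-s$ and subtracting, we find that $\sinh(st_0)\Phi_j(x,y_*)=0$. So both terms of \eqref{two} vanish.
\end{proof}

\section{Inverse problem}\label{sec-inverse}

\subsection{Determining the reflection matrix up to a gauge}

\begin{lemma}\label{lm-gauge}
Put $X:=Z_{d_1}\cup Z_{d_2}$ and $Y:=Z_{d_0}$. Assume that \eqref{jump} holds for all $j\geq1$, $x\in X$ and $y\in Y$. Then there are invertible meromorphic matrices $M_j$, $N_j$ such that
$$\tilde P_j(X)=M_jP_j(X),\qquad\tilde P_j(Y)=N_jP_j(Y),\qquad\tilde R_{jk}=M_jR_{jk}N_k^T,\qquad j,k\ge1.$$
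\end{lemma}

\begin{proof}
We have $P_j(X)^TR_{jj}^{-1}P_j(Y)=\tilde P_j(X)^T\tilde R_{jj}^{-1}\tilde P_j(Y)$. By Lemma \ref{lm-rank}, each of the matrices $P_j(X)$, $P_j(Y)$, $\tilde P_j(X)$, $\tilde P_j(Y)$ has independent rows. Comparing the column spaces and the row spaces of the two sides, we get unique invertible matrices $M_j$, $N_j$ fulfilling the first two identities, and $M_j^T\tilde R_{jj}^{-1}N_j=R_{jj}^{-1}$. Upon inverting and transposing, this reads
\begin{equation}\label{diag}
\tilde R_{jj}=M_jR_{jj}N_j^T.
\end{equation}
Now let $k\ne j$, and apply $\sigma_k$ to the identity $\tilde P_j(X)=M_jP_j(X)$. By \eqref{fP},
$$M_jP_j(X)-\tilde R_{jk}\tilde R_{kk}^{-1}M_kP_k(X)=(\sigma_kM_j)\big(P_j(X)-R_{jk}R_{kk}^{-1}P_k(X)\big).$$
The rows of $P_j(X)$ and $P_k(X)$ are jointly independent, by Lemma \ref{lm-rank}. Hence $\sigma_kM_j=M_j$ and $\tilde R_{jk}\tilde R_{kk}^{-1}M_k=M_jR_{jk}R_{kk}^{-1}$. Since $M_k^{-1}\tilde R_{kk}=R_{kk}N_k^T$ by \eqref{diag}, we obtain $\tilde R_{jk}=M_jR_{jk}N_k^T$.
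\end{proof}

\subsection{Removing the gauge}

The next lemma rests on causality. If the two guides reflect in the same way up to time $T$, then the gauge factors are trivial up to a later time, because the sensors lie at a positive distance from the unknown region. The gauge relation then shows that the guides reflect in the same way up to this later time.

\begin{lemma}\label{lm-causal}
Let $d,d'>0$. Assume that there are meromorphic square matrices $M_j$, $N_j$ such that
$$\tilde P_j(Z_d)=M_jP_j(Z_d),\qquad\tilde P_j(Z_{d'})=N_jP_j(Z_{d'}),\qquad\tilde R_{jk}=M_jR_{jk}N_k^T,\qquad j,k\ge1.$$
Then $\tilde R=R$.
\end{lemma}

\begin{proof}
We regard $D:=\tilde R-R=\tilde G-G$ as a holomorphic function of $s$ in $\re s>0$. By \eqref{Gbound}, there is a constant $C_0$ such that $|D_{\alpha\beta}(s)|\le C_0|s|$ for $\re s\ge1$ and all $\alpha,\beta\in\cI$. For $T\ge0$, consider the statement
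\begin{equation}\label{HT}
|D_{\alpha\beta}(s)|\le C_0\,s\,e^{-T(s-1)}\qquad\text{for all real }s\ge1\text{ and all }\alpha,\beta\in\cI.
\end{equation}
It is true for $T=0$. We assume it for some $T$ and prove it for $T':=T+\min(d,d')$.

Fix $j$. From \eqref{Pi}, \eqref{bsum} and \eqref{HT} we have, as $s\to+\infty$,
$$(M_j-I)\Pi_j(Z_d)=\tilde\Pi_j(Z_d)-\Pi_j(Z_d)=O(s^2e^{-Ts-3sd/2})=O(e^{-T's}).$$
By \eqref{Piasy}, $\Pi_j(Z_d)$ has a right inverse which is bounded for large $s$. Thus $M_j=I+O(e^{-T's})$, and in the same way $N_k=I+O(e^{-T's})$ for each $k$. As $R_{jk}$ is bounded for real $s\geq1$, we get
$$D_{jk}=M_jR_{jk}N_k^T-R_{jk}=O(e^{-T's}).$$

So far the implied constant depends on $j$ and $k$. To recover uniformity, consider the function $g(s):=e^{T'(s-1)}D_{\alpha\beta}(s)/s$ in the half-plane $\re s\ge1$. It is of exponential type, it is bounded on the ray $[1,\infty)$, and $|g|\le C_0$ on the line $\re s=1$. By the Phragm\'en--Lindel\"of principle it is bounded in each of the two quadrants separated by this ray. A second application of the principle, in the half-plane, gives $|g|\le C_0$. This is \eqref{HT} for $T'$.

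Therefore \eqref{HT} holds for arbitrarily large $T$. It follows that $D(s)=0$ for $s>1$, and hence identically.
\end{proof}

\subsection{From the reflection matrix to the waveguide}

The following result is of the same nature as those of \cite{ERY,IKL}. We include a proof, by a local form of the boundary control method, because our domains are merely Lipschitz and $A$ is not a Laplace--Beltrami operator.

\begin{proposition}\label{pr-bc}
If $R=\tilde R$, then $\Omega=\tilde\Omega$ and $c=\tilde c$.
\end{proposition}

We denote by $\dist$, $\exp$ and $\BB(x,\tau)$ the distance, the exponential map and the open balls of the metric $c^{-1}dx^2$ on $\Omega$. We use Tataru's theorem (\cite{T}, see also \cite{KKL}) in the following form. Let $\BB(x,\tau)$ be a normal ball, relatively compact in $\Omega$, and let $0<\epsilon<\tau$. If a smooth solution to $\pd_t^2w-\nabla\cdot c\nabla w=0$ in $\Omega\times\R$ vanishes in $\BB(x,\epsilon)$ for $|t|<\tau-\epsilon$, then it vanishes at all $(y,t)$ such that $\dist(y,\BB(x,\epsilon))+|t|<\tau-\epsilon$. By mollification in $t$, the same holds for $w=\cos(tA^{1/2})v$ with $v\in L^2(\Omega)$. By duality and finite speed of propagation, we deduce that
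\begin{equation}\label{control}
L^2(\BB(x,\tau))=\overline{\operatorname{span}}\,\{\cos(tA^{1/2})g;\ g\in L^2(\BB(x,\epsilon)),\ |t|<\tau-\epsilon\}.
\end{equation}
Here and below, functions are extended by zero.

\begin{proof}[Proof of Proposition \ref{pr-bc}]
\emph{Step 1.} Put $E:=\omega\times(\ell,\infty)$. By Lemma \ref{lm-res} and the spectral theorem, $\varphi(A)g$ and $\varphi(\tilde A)g$ coincide in $E$ for all $g\in L^2(E)$ and all bounded Borel functions $\varphi$.

The vectors $\varphi(A)g$ span a dense subspace of $L^2(\Omega)$. Indeed, if $v$ is orthogonal to all of them and $N>0$, then $\cosh(\tau A^{1/2})\mathbf 1_{[0,N]}(A)v$ solves an elliptic equation in $\Omega\times\R_\tau$ and vanishes in $E\times\R$. It is zero by unique continuation, so $v=0$. The same is true for $\tilde A$. Hence $\varphi(A)g\mapsto\varphi(\tilde A)g$ extends to a unitary operator $U:L^2(\Omega)\to L^2(\tilde\Omega)$. This operator satisfies $UA=\tilde AU$, maps real functions to real functions, and is the identity on $L^2(E)$.

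Let $O\supset E$ be the largest open subset of $\Omega\cap\tilde\Omega$ such that $U$ is the identity on $L^2(O)$. Then $A=\tilde A$ on $C_0^\infty(O)$, so $c=\tilde c$ in $O$. Since $U^*$ is also the identity on $L^2(O)$, we have $Uv=v$ in $O$ for every $v\in L^2(\Omega)$. We shall prove that every $p\in\overline O\cap\Omega$ belongs to $O$. By connectedness this gives $O=\Omega$, and by symmetry $O=\tilde\Omega$, which is the desired result.

\emph{Step 2.} We first show that $p\in\tilde\Omega$. Otherwise $p\in\pd\tilde\Omega$. Take $v\in C_0^\infty(\Omega)$ equal to $1$ near $p$. Then $Uv$ lies in the domain of every power of $\tilde A$. Nash's bound $\|e^{-t\tilde A}\|_{L^2\to L^\infty}\le Ct^{-n/4}$ (see \cite[Chap.~2]{D}) shows that $Uv$ and $\tilde AUv$ are bounded. Now a function of $H_0^1(\tilde\Omega)$ which solves a uniformly elliptic equation in divergence form with bounded right hand side tends to zero at any boundary point satisfying an exterior cone condition \cite[Theorem 8.27]{GT}. This contradicts the fact that $Uv=1$ in $O$ near $p$.

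\emph{Step 3.} Choose $\rho>0$ and a neighborhood $W$ of $p$ such that, for all $x\in W$, we have $\dist(x,p)<\rho$ and the balls $\BB(x,3\rho)$, $\tilde\BB(x,3\rho)$ are normal and relatively compact in $\Omega$, $\tilde\Omega$ respectively. Let $x\in W\cap O$. For small $\epsilon$ we have $\BB(x,\epsilon)=\tilde\BB(x,\epsilon)\subset O$. Thus \eqref{control} yields
$$U\mathbf 1_{\BB(x,\tau)}=\mathbf 1_{\tilde\BB(x,\tau)}U,\qquad0<\tau\le2\rho.$$
Fix $x_0\in W\cap O$, and put $\BB:=\BB(x_0,\rho)$ and $\tilde\BB:=\tilde\BB(x_0,\rho)$. Then $UL^2(\BB)=L^2(\tilde\BB)$. Integrating the above identity against $2\tau\,d\tau$, we get for $x$ near $x_0$ that
$$U\big(\dist(x,\cdot)^2v\big)=\widetilde{\dist}(x,\cdot)^2\,Uv,\qquad v\in L^2(\BB).$$
We differentiate with respect to $x$ at $x_0$, where the two metrics agree. The Riemannian gradient of $x\mapsto\dist(x,y)^2$ is $-2\exp_x^{-1}y$. So $U$ intertwines the multiplications by the components of $\exp_{x_0}^{-1}$ and by those of $\widetilde{\exp}_{x_0}^{\,-1}$. By polynomial approximation,
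$$Uv=a\,(v\circ\Theta),\quad v\in C(\overline\BB),\qquad\text{where }\Theta:=\exp_{x_0}\circ\,\widetilde{\exp}_{x_0}^{\,-1}:\tilde\BB\to\BB,\quad a:=U\mathbf 1_\BB.$$
The function $a$ is real. It is smooth in $\tilde\BB$ by elliptic regularity, since $U$ maps $C_0^\infty(\BB)$ into the domain of every power of $\tilde A$. Moreover $a^2=|\det\Theta'|$, because $U$ is an isometry.

Comparing the principal symbols in $UAv=\tilde AUv$, $v\in C_0^\infty(\BB)$, we find that $(c\circ\Theta)|\xi|^2=\tilde c\,|(\Theta')^T\xi|^2$ for all $\xi\in\R^n$. Thus the smooth diffeomorphism $\Theta$ is conformal for the Euclidean metric. It is therefore real analytic, by the Cauchy--Riemann equations if $n=2$ and by Liouville's theorem if $n\ge3$. As it is the identity near $x_0$, it is the identity on $\tilde\BB$. Hence $\BB=\tilde\BB$ and $a^2=1$. Since $a=1$ near $x_0$, we have $a=1$. This shows that $p\in\BB\subset O$.
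\end{proof}

\subsection{The case of a single sensor}

In this subsection both guides are closed and $Z=\{y'\}$, so each $\cI_j$ has one element. We write $p_j:=P_j(y_d^+)$, which is a nonzero scalar meromorphic function by Lemma \ref{lm-rank}. Lemma \ref{lm-gauge} is no longer available, and the data determine each $R_{jk}$, up to gauge, only as a root of a quadratic equation. To exclude the wrong roots we need the cubic expressions
$$\mathcal C_{ijk}:=L_{ij}L_{jk}L_{ki}+L_{ik}L_{kj}L_{ji},\qquad\text{where }L_{ij}:=R_{ii}p_j-R_{ij}p_i.$$
Let $\mathcal N$ be the set of all $d>0$ such that $\mathcal C_{ijk}$ vanishes identically in $z$ for some distinct $i,j,k$. It depends only on $y'$ and $(\Omega,c)$.

\begin{lemma}\label{lm-N}
The set $\mathcal N$ is at most countable.
\end{lemma}

\begin{proof}
Fix distinct $i,j,k$ and let $R_*$ be the corresponding $3\times3$ principal submatrix of $R$. The functions $\kappa_i,\kappa_j,\kappa_k$ are linearly independent over $\C$, as one sees by applying $\sigma_i,\sigma_j,\sigma_k$. By this and Lemma \ref{lm-flip}, we can fix $z<0$ in the physical sheet such that $R_{ii}R_{jj}R_{kk}\det R_*\ne0$, and such that the numbers $m_1\kappa_i+m_2\kappa_j+m_3\kappa_k$ are pairwise distinct when $(m_1,m_2,m_3)$ runs over the triples of nonnegative integers with sum $3$.

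Regard $\mathcal C_{ijk}$ as a cubic form in $(p_i,p_j,p_k)$. Its coefficients do not depend on $d$. The coefficient of $p_i^2p_j$ is $R_{kk}(R_{ij}R_{jk}-R_{ik}R_{jj})$, and $\mathcal C_{ijk}$ is symmetric in its three indices. If the form were zero, all the off-diagonal cofactors of $R_*$ would vanish. Then $R_*$ would be diagonal and $\mathcal C_{ijk}=2R_{ii}R_{jj}R_{kk}p_ip_jp_k$, a contradiction. So the form is nonzero.

By \eqref{Pi}, $p_j$ is real analytic in $d>0$, and $p_j=(2\kappa_j)^{-1}\Psi_je^{\kappa_jd}+o(1)$ as $d\to\infty$, with $\Psi_j\ne0$. The same holds for $p_i$ and $p_k$. Hence one monomial of $\mathcal C_{ijk}$ dominates all the others for large $d$. The analytic function $d\mapsto\mathcal C_{ijk}$ thus has at most countably many zeros. It remains to take the union over $i,j,k$.
\end{proof}

\begin{lemma}\label{lm-single}
Let $d\notin\mathcal N$, and assume that $p_j^2/R_{jj}=\tilde p_j^2/\tilde R_{jj}$ for all $j$. Then the functions $M_j:=\tilde p_j/p_j$ satisfy $\tilde R_{jk}=M_jR_{jk}M_k$ for all $j,k$.
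\end{lemma}

\begin{proof}
Put $Q_{jk}:=R_{jk}/(p_jp_k)$. We know that $Q_{jj}=\tilde Q_{jj}$, and we must prove that $Q=\tilde Q$. For $j\ne k$, formulas \eqref{fP} and \eqref{fPk} read
\begin{equation}\label{scal}
\sigma_kp_j=p_j\,\frac{Q_{kk}-Q_{jk}}{Q_{kk}},\qquad p_k\,\sigma_kp_k=-\frac1{2\kappa_kQ_{kk}}.
\end{equation}
In particular $Q_{kk}\ne Q_{jk}$, and $\sigma_kM_k=1/M_k$ for every $k$.

We argue by induction. Let $k\ge2$, assume that $Q_{ij}=\tilde Q_{ij}$ for all $i,j<k$, and work on $\cR_J$ with $J=\{1,\dots,k\}$. We have to show that the set $\mathcal S:=\{j<k;\ Q_{jk}\ne\tilde Q_{jk}\}$ is empty.

\emph{Step 1.} For $i,j<k$ we put
$$t_j:=\frac1{Q_{kk}-Q_{jk}},\qquad K_{ij}:=Q_{ij}-Q_{kk}=\tilde K_{ij},\qquad\eta_j:=1+K_{jj}t_j=\frac{Q_{jj}-Q_{jk}}{Q_{kk}-Q_{jk}}.$$
From \eqref{fR} and \eqref{scal} we get
$$\sigma_kQ_{ij}=Q_{kk}(Q_{kk}Q_{ij}-Q_{ik}Q_{jk})\,t_it_j=Q_{kk}^2(K_{ij}t_it_j+t_i+t_j)-Q_{kk}.$$
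Applying $\sigma_k$ to the induction hypothesis, we thus obtain
\begin{equation}\label{star}
K_{ij}t_it_j+t_i+t_j=K_{ij}\tilde t_i\tilde t_j+\tilde t_i+\tilde t_j,\qquad i,j<k.
\end{equation}
For $i=j\in\mathcal S$ this gives $K_{jj}(t_j+\tilde t_j)=-2$, so $K_{jj}\ne0$ and $\tilde\eta_j=-\eta_j$. Therefore $\tilde\eta_j=\epsilon_j\eta_j$ for all $j<k$, where $\epsilon_j=-1$ if $j\in\mathcal S$ and $\epsilon_j=1$ otherwise.

\emph{Step 2.} We show that $\mathcal S$ has an even number of elements. Put $\rho_j:=t_j/\tilde t_j$. By \eqref{scal} we have, for $j<k$,
$$\sigma_kM_j=\rho_jM_j,\qquad\sigma_jM_k=\epsilon_j\rho_jM_k,\qquad\sigma_iM_j=M_j\quad(i<k,\ i\ne j).$$
The first and third identities imply that $\sigma_i\rho_j=\rho_j$ for $i<k$, $i\ne j$. With $\sigma:=\sigma_1\cdots\sigma_k$, it follows that $M_j\,\sigma M_j=\rho_j^{-1}$ for $j<k$, and that $M_k\,\sigma M_k=\prod_{j<k}(\epsilon_j\rho_j)^{-1}$. Hence
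\begin{equation}\label{parity}
M_k\,\sigma M_k=(-1)^{\#\mathcal S}\prod_{j<k}M_j\,\sigma M_j.
\end{equation}
Consider the points of $\cR_J$ lying over real $z\in\DD_k$ with $z>\mu_k$. There $\kappa_1,\dots,\kappa_k$ are purely imaginary. All the other $\kappa_\alpha$ are real, because the guides are closed. By \eqref{B}, \eqref{F} and \eqref{P}, we have $\sigma M_j=\overline{M_j}$ at these points, for all $j\le k$. Away from the zeros and poles of the $M_j$, all the products $M_j\,\sigma M_j$ in \eqref{parity} are thus positive, and $\#\mathcal S$ is even.

\emph{Step 3.} If $\mathcal S$ is not empty, it contains two distinct indices $i,j$. We substitute $t_j=(\eta_j-1)/K_{jj}$ and $\tilde t_j=(-\eta_j-1)/K_{jj}$, and likewise for $i$, in \eqref{star}. This gives
$$\eta_i(Q_{jj}-Q_{ij})+\eta_j(Q_{ii}-Q_{ij})=0,$$
that is,
$$(Q_{ii}-Q_{ik})(Q_{kk}-Q_{kj})(Q_{jj}-Q_{ji})+(Q_{ii}-Q_{ij})(Q_{jj}-Q_{jk})(Q_{kk}-Q_{ki})=0.$$
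Since $Q_{ii}-Q_{ij}=L_{ij}/(p_i^2p_j)$, the left hand side equals $\mathcal C_{ijk}/(p_ip_jp_k)^3$. This contradicts $d\notin\mathcal N$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}]
Under the assumptions of Theorem \ref{T4}, Lemma \ref{lm-late} gives \eqref{jump} for all $j\geq 1$, $x\in Z_{d_1}\cup Z_{d_2}$ and $y\in Z_{d_0}$. The same is true under assumption (b) of Theorem \ref{T2}, because both sides of \eqref{jump} are symmetric in $x$ and $y$. Lemma \ref{lm-gauge} then shows that the hypotheses of Lemma \ref{lm-causal} hold with $d=d_1$ and $d'=d_0$. Hence $R=\tilde R$, and Proposition \ref{pr-bc} yields $\Omega=\tilde\Omega$ and $c=\tilde c$. Theorems \ref{T1} and \ref{T2}(a) are the case $Z=\{y'\}$ of Theorem \ref{T4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal N$ be the set of Lemma \ref{lm-N}. Lemma \ref{lm-late} with $x=y=y_d^+$ gives the hypothesis of Lemma \ref{lm-single}. We may therefore apply Lemma \ref{lm-causal} with $d'=d$ and $N_j=M_j$, and we conclude by Proposition \ref{pr-bc}.
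\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Let $\mathcal U$ be the open subset of $1+\mathcal V$ formed by the functions which are positive on $\overline\Omega$. For $c,\tilde c\in\mathcal U$, put $w_x:=\pd_\nu(u-\tilde u)(x,\cdot)$ and
$$\mathcal J(c,\tilde c):=\sum_x\int_2^3\hat w_x(s)^2\,ds,$$
the sum being taken over the four receivers. The operator $B$ is affine in $c$ and is coercive, uniformly for $s\in[2,3]$ and locally uniformly in $c$. By \eqref{data}, $\mathcal J$ is thus real analytic on $\mathcal U\times\mathcal U$. If $\mathcal J(c,\tilde c)=0$ then all the $w_x$ vanish, so the zero set of $\mathcal J$ is the diagonal, by Theorem \ref{T1}. By \L ojasiewicz's inequality \cite{BM}, on a compact set the modulus of a real analytic function is bounded from below by a positive multiple of a power of the distance to its zero set. Hence $\|c-\tilde c\|_{H^1(\Omega)}\le C\mathcal J(c,\tilde c)^{\theta/2}$ on $\mathcal K\times\mathcal K$, for some $\theta>0$. Finally $|\hat w_x(s)|\le\|e^{-t}w_x\|_{L^2(0,\infty)}$ for $s\ge2$, by the Cauchy--Schwarz inequality.
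\end{proof}

\end{document}
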